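# A SHORT PROOF OF THE EFFICIENCY OF THE MAXIMUM INVARIANT LIKELIHOOD ESTIMATOR

Claude

*Autonomous unpublished manuscript*

Moreira [*Ann. Statist.* **37** (2009) 3660–3696] showed that the maximum invariant likelihood estimator (MILE) is consistent, asymptotically normal and efficient in two models with noncentral Wishart invariants: an instrumental variable (IV) model and a dynamic panel with fixed effects. We give one short proof for both models and all four of his asymptotic regimes.

The proof uses no Wishart density, no expansion of Bessel functions and no central limit theorem, and it never computes the score. It also removes the restriction $N\ge T$ from the limit theory for long panels.

**1. Introduction.** Maximum likelihood can fail when the number of nuisance parameters grows with the sample [13]. Moreira [12] maximizes the likelihood of a maximal invariant instead. His main result is that the classical properties of maximum likelihood are then restored in two Wishart models, although the likelihood is not a product over observations. The result consists of his Theorems 5.2–5.4 for the dynamic panel and their IV counterparts, Theorems 4.2–4.4. We prove all six.

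The proof in [12] starts from the noncentral Wishart density and approximates the Bessel function in it, regime by regime. In each regime it computes the score and the Hessian, and then applies a central limit theorem, the delta method and the information identity. The later treatment of the panel in [3] rests on the same approximation. The IV limit experiment is also obtained in [7], from asymptotic results for Wishart distributions. The recent paper [17] concerns translation groups, whose invariant likelihoods factorize.

Our argument has three steps. First, the only nonelementary term of the likelihood is an average of exponentials over a sphere. Its Laplacian is a multiple of itself, and this determines its limit, with two derivatives, in all regimes at once. Second, the limit objective is a constant minus nonnegative terms. This one decomposition gives both the global maximizer and the information matrix. Third, we work with the exact likelihood, so convergence of the Hessian forces the score to be asymptotically normal. No rate of approximation is needed, and the only probability estimate is Chebyshev's inequality.

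The ingredients have earlier sources. The representation of the likelihood as an average over the sphere is used in [5], [6] and [11]. Our differential equation is the Riccati equation for a ratio of Bessel functions, and the bounds drawn from it are of the type found in [1] and [14]. The idea of deducing normality from the observed information alone is taken from Sweeting [15]; we prove the case we need. The Gaussian criterion in our panel decomposition is the random effects quasi-likelihood (e.g., [2]), whose concentrated form appears in [3]. Our contribution is to combine these ideas into a single proof.

Section 2 contains the general argument. Section 3 applies it to the IV model, and Section 4 to the dynamic panel. Section 5 concludes. All proofs are in the Appendix.

**2. The invariant likelihood.** We write $|\cdot|$ for the Euclidean norm of a vector or matrix and $\|\cdot\|$ for the operator norm. In both examples, a data matrix $X$ with $k\ge1$ rows satisfies

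$$XL'=\sqrt n\,\omega\mu'+U. \tag{2.1}$$

Here $U$ has independent $N(0,1)$ entries, the invertible matrix $L$ and the vector $\mu$ are functions of a parameter $\theta$ of fixed dimension, and the unit vector $\omega\in\mathbb R^k$ is incidental. Limits are taken as $n\to\infty$ with $k/n\to\alpha\in[0,\infty)$.

The maximal invariant under $X\mapsto gX$, $g\in O(k)$, is $X'X$. For $s\geq 0$ and $\omega$ uniform on the unit sphere, define

$$G_n(s)=\frac2n\ln E\exp(n\sqrt s\,\omega_1).$$

PROPOSITION 2.1. *The law of $X'X$ depends only on $\theta$. Its log-likelihood is $nQ_n(\theta)$, where $2Q_n=q_n+G_n(s_n)$ and*

$$q_n(\theta)=\frac{2k}{n}\ln|\det L|-\frac{|XL'|^2}{n}-|\mu|^2,\qquad s_n(\theta)=\frac{|XL'\mu|^2}{n}.$$

MILE is a maximizer $\widehat\theta_n$ of $Q_n$ over a compact set $\Theta$ that contains the true values. We denote the gradient and Hessian of $Q_n$ by $S_n$ and $H_n$.

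The limit of $G_n$ will be

$$G(s)=\inf_{y>0}\{s/y+y-\alpha\ln y\}-c, \tag{2.2}$$

where the constant $c$ makes $G(0)=0$. For $s>0$, the infimum is attained at the positive root $y(s)$ of $y^2-\alpha y=s$, and $G'(s)=1/y(s)$. If $\alpha=0$, then $G(s)=2\sqrt s$. In that case, terms of the form $\alpha\ln x$ are read as zero, and $x=0$ is allowed below.

LEMMA 2.1. (a) *$G_n\to G$ uniformly on compact subsets of $[0,\infty)$. The first two derivatives converge uniformly on compact subsets of $(0,\infty)$.*

(b) *For $x>0$ and $\ell\ge0$, define $R$ by*

$$G(\ell x)-\ell=x-\alpha\ln x-c-R(x,\ell). \tag{2.3}$$

*Then $R\ge0$, with equality if and only if $x=\alpha+\ell$. As $(x,\ell)\to(\alpha+\ell^*,\ell^*)$ with $\ell^*>0$,*

$$R(x,\ell)=\frac{(x-\alpha-\ell)^2}{2(\alpha+2\ell^*)}\{1+o(1)\}. \tag{2.4}$$

The next lemma reduces the asymptotic theory to the study of one nonrandom function.

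LEMMA 2.2. *Fix $\theta^*\in\Theta$. Suppose there are nonrandom $C^2$ functions $q$ and $s$ such that, under every sequence of true values $\theta_n^*\to\theta^*$, we have $q_n\to_p q$ and $s_n\to_p s$ uniformly on $\Theta$, together with their first two derivatives. Suppose also that $\theta^*$ is the only maximizer of $Q=\{q+G(s)\}/2$ on $\Theta$.*

(a) *Under every such sequence, $\widehat\theta_n\to_p\theta^*$.*

(b) *Suppose further that $\theta^*\in\operatorname{int}(\Theta)$, $s(\theta^*)>0$ and $\mathcal I=-\nabla^2Q(\theta^*)$ is positive definite. Then, under $\theta^*$:*

(i) $\sqrt nS_n(\theta^*)\to_dN(0,\mathcal I)$;

(ii) $H_n(\theta^*)\to_p-\mathcal I$;

(iii) $\sqrt n(\widehat\theta_n-\theta^*)\to_dN(0,\mathcal I^{-1})$;

(iv) *for every $h$,*

$$n\{Q_n(\theta^*+h/\sqrt n)-Q_n(\theta^*)\}=h'\sqrt nS_n(\theta^*)-\tfrac12h'\mathcal Ih+o_p(1);$$

(v) *$\widehat\theta_n$ is regular, and is asymptotically efficient among regular invariant estimators.*

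*Comments.* 1. Suppose that part (a) applies at every limit point of a sequence $\theta_n^*$ in $\Theta$. Every subsequence has a convergent further subsequence, so $\widehat\theta_n=\theta_n^*+o_p(1)$. If the $\theta_n^*$ are random and the model holds conditionally on them, both consistency statements follow by conditioning and bounded convergence. When $\theta_n^*\to_p\theta^*$, one first passes to almost surely convergent subsequences.

2. The proof of part (a) does not use the fact that $nQ_n$ is a log-likelihood. It therefore covers nonnormal errors whenever $q_n$ and $s_n$ keep their limits.

3. To check the convergence of $q_n$ and $s_n$, we use the following bound for a normal vector $\zeta$ with mean $\nu$ and covariance $\Gamma$:

$$\operatorname{Var}|\zeta|^2=2\operatorname{tr}\Gamma^2+4\nu'\Gamma\nu\le4\|\Gamma\|\,E|\zeta|^2. \tag{2.5}$$

**3. The instrumental variables model.** The reduced form is $Y=Z\pi a'+V$, where $a=(\beta,1)'$ and $Z$ is $N\times K$ of rank $K$. The rows of $V$ are independent $N(0,\Sigma)$, with $\Sigma$ known and nonsingular. Let $\lambda=\pi'Z'Z\pi/N$ and $\theta=(\beta,\lambda)\in\Theta\subset\mathbb R\times[0,\infty)$.

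The matrix $X=(Z'Z)^{-1/2}Z'Y$ satisfies (2.1) with

$$n=N,\qquad k=K,\qquad L=\Sigma^{-1/2},\qquad\mu=\sqrt\lambda\,\Sigma^{-1/2}a.$$

The residuals from regressing $Y$ on $Z$ are ancillary and independent of $X$, so they do not affect likelihood ratios.

THEOREM 3.1. *Let $N\to\infty$ and $K/N\to\alpha\ge0$, where $K$ may be fixed. Let the true value be $\theta_N^*=(\beta^*,\lambda_N^*)$.*

(a) *If $\lambda_N^*$ equals, or converges in probability to, $\lambda^*>0$, then $\widehat\theta_n\to_p\theta^*=(\beta^*,\lambda^*)$. If $0<\liminf\lambda_N^*\le\limsup\lambda_N^*<\infty$, then $\widehat\theta_n=\theta_N^*+o_p(1)$.*

(b) *If $\lambda_N^*=\lambda^*>0$ and $\theta^*\in\operatorname{int}(\Theta)$, then conclusions* (i)–(v) *of Lemma 2.2 hold. With $d=a^{*\prime}\Sigma^{-1}a^*$ and $d_1=a^{*\prime}\Sigma^{-1}(1,0)'$, the information matrix is given by*

$$h'\mathcal Ih=\frac{\lambda^{*2}h_1^2}{(\alpha+\lambda^*d)\det\Sigma}+\frac{(2\lambda^*d_1h_1+dh_2)^2}{2(\alpha+2\lambda^*d)}. \tag{3.1}$$

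*With probability tending to one, $\widehat\beta_n$ equals the limited information maximum likelihood estimator for known $\Sigma$ (LIMLK).*

*Comment.* This contains Theorems 4.2–4.4 of [12], and (3.1) is the matrix $\mathcal I_\alpha(\theta^*)$ given there. Minimizing (3.1) over $h_2$ yields $(\mathcal I^{-1})_{11}=\sigma_u^2(\lambda^*+\alpha/d)/\lambda^{*2}$, where $\sigma_u^2=d\det\Sigma$ is the structural error variance; compare [4].

**4. The dynamic panel data model.** Let

$$y_{it}=\rho y_{i,t-1}+\eta_i+u_{it},\qquad y_{i0}=0,\qquad i\le N,\quad t\le T,$$

with independent $N(0,\sigma^2)$ errors. We take $T\ge2$, since otherwise $\rho$ does not enter the model. Let $\lambda=\eta'\eta/(N\sigma^2)$ and $\theta=(\rho,\sigma^2,\lambda)\in\Theta\subset\mathbb R\times(0,\infty)\times[0,\infty)$.

Let $J$ be the $T\times T$ matrix with ones just below the diagonal and zeros elsewhere. Put $D=I_T-\rho J$ and $\iota=1_T/\sqrt T$, where $1_T$ is a vector of ones. Then $X=(y_{it})$ satisfies (2.1) with

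$$n=NT,\qquad k=N,\qquad L=D/\sigma,\qquad\mu=\sqrt\lambda\,\iota.$$

Define $F=J(I_T-\rho^*J)^{-1}=\sum_{j\ge1}(\rho^*)^{j-1}J^j$. There are two regimes, which differ only through four constants.

*Fixed $T$.* Here $N\to\infty$, $\rho^*$ is any real number, and

$$\alpha=1/T,\qquad f=|F|^2/T,\qquad m=\iota'F\iota,\qquad v=|F\iota|^2-m^2. \tag{4.1}$$

*Large $T$.* Here $T\to\infty$, $|\rho^*|<1$, $N\ge1$ varies arbitrarily, and

$$\alpha=0,\qquad f=\frac1{1-\rho^{*2}},\qquad m=\frac1{1-\rho^*},\qquad v=0. \tag{4.2}$$

THEOREM 4.1. *In either regime, let the true value be $\theta_N^*=(\rho^*,\sigma^{*2},\lambda_N^*)$.*

(a) *If $\lambda_N^*$ equals, or converges in probability to, $\lambda^*\ge0$, then $\widehat\theta_n\to_p\theta^*=(\rho^*,\sigma^{*2},\lambda^*)$. If $\limsup\lambda_N^*<\infty$, then $\widehat\theta_n=\theta_N^*+o_p(1)$.*

(b) *If $\lambda_N^*=\lambda^*>0$ and $\theta^*\in\operatorname{int}(\Theta)$, then conclusions* (i)–(v) *of Lemma 2.2 hold. With $z=2mh_1+h_2/\sigma^{*2}$, the information matrix is given by*

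$$h'\mathcal Ih=\Big(f+\frac{\lambda^{*2}v}{\alpha+\lambda^*}\Big)h_1^2+\frac{h_2^2}{2\sigma^{*4}}-\frac{\alpha z^2}2+\frac{\{(\alpha+\lambda^*)z+h_3\}^2}{2(\alpha+2\lambda^*)}. \tag{4.3}$$

*Comments.* 1. This contains Theorems 5.2–5.4 of [12]. The last of these assumes $N\ge T$, which is not needed here.

2. The fixed $T$ matrix printed in [12] has misprints, which are corrected in Theorem 1 of [3]. Formula (4.3) gives the corrected matrix. For large $T$, it gives the matrix $\mathcal I_\infty(\theta^*)$ of [12].

3. Minimizing (4.3) over $h_3$ and $h_2$ yields the efficiency bound for $\rho$,

$$(\mathcal I^{-1})_{11}=\Big(f+\frac{\lambda^{*2}v}{\alpha+\lambda^*}-\frac{2\alpha m^2}{1-\alpha}\Big)^{-1}.$$

For large $T$, this is the bound $1-\rho^{*2}$ of [9], as in Corollary 5.1 of [12].

**5. Conclusion.** Few instruments, many instruments, short panels and long panels all lead to the function (2.2), with different values of $\alpha$. In each case, the theory of MILE reduces to finding the limits of a few sums of squares and examining the resulting objective near its maximum. Asymptotic normality then follows because a likelihood ratio integrates to one.

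## APPENDIX OF PROOFS

**Proofs of results stated in Section 2.**

PROOF OF PROPOSITION 2.1. Replacing $X$ by $gX$ replaces $\omega$ by $g\omega$ and leaves $X'X$ unchanged. Hence the law of $X'X$ is free of $\omega$, and we may draw $\omega$ uniformly from the sphere. Given $\omega$, the density of $X$ is a constant times

$$|\det L|^k\exp\{-\tfrac12|XL'|^2-\tfrac n2|\mu|^2+\sqrt n\,\omega'XL'\mu\}.$$

The average of this expression over $\omega$ is $\exp\{nQ_n(\theta)\}$. It depends on $X$ only through $X'X$. Up to the same constant, it is therefore the density of $X'X$ with respect to the image of Lebesgue measure, even when $X'X$ is singular. □

PROOF OF LEMMA 2.1. For part (a), put $p=G_n'$ and $\varepsilon=2/n$. Since $E\exp(n\sqrt s\,\omega_1)$ is a power series in $s$ with positive coefficients, $p$ is smooth and positive on $[0,\infty)$. Also, $\sqrt s\,p(s)$ is the derivative of the convex function $t\mapsto\ln Ee^{t\omega_1}$ at $t=n\sqrt s$. It is thus nondecreasing, so

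$$p+2sp'\ge0. \tag{A.1}$$

Because $|\omega|=1$, the function $\Phi(x)=Ee^{nx'\omega}=\exp\{nG_n(|x|^2)/2\}$ on $\mathbb R^k$ has Laplacian $n^2\Phi$. Written out, this says

$$sp^2+(k/n)p+\varepsilon sp'=1. \tag{A.2}$$

Differentiating twice, with $b=2sp+k/n+\varepsilon>0$, gives

$$\varepsilon sp''+bp'=-p^2,\qquad\varepsilon sp'''+(b+\varepsilon)p''=-2p'(2p+sp').$$

A smooth function $w$ satisfying $\varepsilon sw'+\tilde bw>0$ on $[0,\infty)$, with $\tilde b>0$, must be positive. Indeed, $w(0)>0$, and at a first zero we would have $w'\le0$, contradicting the inequality. The first equation therefore gives $p'<0$. The second, with (A.1), then gives $p''>0$.

By (A.1) and $p'<0$, the last term on the left of (A.2) lies in $[-p/n,0]$. So, for $s>0$,

$$sp^2+\frac{k-1}np\le1\le sp^2+\frac knp.$$

It follows that $G_n'(s)\le s^{-1/2}$ and $G_n'(s)\to1/y(s)=G'(s)$. Since $G_n(0)=G(0)=0$, dominated convergence gives $G_n\to G$ uniformly on bounded intervals. Since $G_n'$ is convex, $G_n''(s)$ lies between its left and right difference quotients, and so $G_n''(s)\to G''(s)$. Finally, $G_n'$ and $G_n''$ are monotone and have continuous limits, so they converge uniformly on compact subsets of $(0,\infty)$.

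For part (b), if $\alpha=0$, then $R=(\sqrt x-\sqrt\ell)^2$ and the claims are immediate. Let $\alpha>0$ and take $s=\ell x$ in (2.2). Then $R$ is the value of the expression in braces at $y=x$, minus its minimum. The unique minimizer is the positive root of $y^2-\alpha y=\ell x$, which equals $x$ exactly when $x=\alpha+\ell$.

For (2.4), apply Taylor's theorem in $\ell$ around $x-\alpha$, where $R$ and $\partial R/\partial\ell$ vanish. With $y=y(\ell x)$,

$$\frac{\partial^2R}{\partial\ell^2}=-x^2G''(\ell x)=\frac{x^2}{y^2(2y-\alpha)}\to\frac1{\alpha+2\ell^*}.\qquad\square$$

PROOF OF LEMMA 2.2. By Lemma 2.1(a), $Q_n\to_pQ$ uniformly on the compact set $\Theta$. Part (a) follows because $Q$ is continuous and has a unique maximizer.

For part (b), Lemma 2.1(a), the chain rule and $s(\theta^*)>0$ give

$$H_n\to_p\nabla^2Q\quad\text{uniformly near }\theta^*,\text{ under every sequence }\theta_n^*\to\theta^*. \tag{A.3}$$

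This proves (ii) and, by Taylor's theorem, (iv).

To prove (i), let $P_h$ be the law of $X'X$ under $\theta^*+h/\sqrt n$, and put

$$\Delta_n=\sqrt nS_n(\theta^*),\qquad\xi_n=\sup_{|\theta-\theta^*|\le n^{-1/2}}\|H_n(\theta)+\mathcal I\|.$$

Since (A.3) holds under every sequence, $\sup_{|h|\le1}P_h(\xi_n>\epsilon)\to0$ for each $\epsilon>0$. We can therefore choose $\epsilon_n\to0$ such that the events $\mathcal E_n=\{\xi_n\le\epsilon_n\}$ satisfy $P_h(\mathcal E_n)\to1$ for all $|h|\le1$. For such $h$, Taylor's theorem gives, on $\mathcal E_n$,

$$\Big|\ln\frac{dP_h}{dP_0}-h'\Delta_n+\tfrac12h'\mathcal Ih\Big|\le\epsilon_n.$$

Consequently,

$$E_0\big(e^{h'\Delta_n}\mid\mathcal E_n\big)=e^{h'\mathcal Ih/2+o(1)}\,\frac{P_h(\mathcal E_n)}{P_0(\mathcal E_n)}\to e^{h'\mathcal Ih/2}.$$

Convergence of moment generating functions near zero implies convergence in distribution ([8] and the Cramér–Wold device). As $P_0(\mathcal E_n)\to1$, this proves (i).

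With probability tending to one, $\widehat\theta_n$ is interior, and

$$0=\sqrt nS_n(\widehat\theta_n)=\Delta_n+\overline H_n\sqrt n(\widehat\theta_n-\theta^*),$$

where $\overline H_n$ is the average of $H_n$ over the segment from $\theta^*$ to $\widehat\theta_n$. By (a) and (A.3), $\overline H_n\to_p-\mathcal I$. Hence $\sqrt n(\widehat\theta_n-\theta^*)=\mathcal I^{-1}\Delta_n+o_p(1)$, which gives (iii).

Statements (i) and (iv) are local asymptotic normality of the invariant experiment. Under that property, an estimator with the expansion just obtained is regular, by Le Cam's third lemma ([16], Chapter 6). By the convolution theorem [10], the limit law of any regular estimator in that experiment is $N(0,\mathcal I^{-1})$ convolved with a probability measure. This proves (v). □

**Proofs of results stated in Section 3.**

PROOF OF THEOREM 3.1. Put $W=X'X/N$. Under any sequence $\theta_n^*\to\theta^*$ with $\lambda^*>0$, we have $EW\to\alpha\Sigma+\lambda^*a^*a^{*\prime}$. Applying (2.5) to the two columns of $X$ and to their sum shows that $W$ has the same limit in probability. Now

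$$q_n=-\frac KN\ln\det\Sigma-\operatorname{tr}(\Sigma^{-1}W)-\ell,\qquad s_n=\ell\,x_n(\beta),$$

where

$$\ell=\lambda a'\Sigma^{-1}a,\qquad x_n(\beta)=\frac{a'\Sigma^{-1}W\Sigma^{-1}a}{a'\Sigma^{-1}a}.$$

Thus $q_n$ and $s_n$ converge as Lemma 2.2 requires. The limit of $x_n$ is

$$x=\alpha+\lambda^*\frac{(a'\Sigma^{-1}a^*)^2}{a'\Sigma^{-1}a}=\alpha+\lambda^*d-\frac{\lambda^*(\beta-\beta^*)^2}{a'\Sigma^{-1}a\,\det\Sigma},$$

where the second equality evaluates the Gram determinant of $\Sigma^{-1/2}a$ and $\Sigma^{-1/2}a^*$. By (2.3),

$$2Q=\text{constant}+(x-\alpha\ln x)-R(x,\ell).$$

The function $x-\alpha\ln x$ is strictly increasing on $[\alpha,\infty)$, so the middle term is largest exactly at $\beta=\beta^*$. There, $R$ vanishes exactly at $\lambda=\lambda^*$. Hence $\theta^*$ is the only maximizer, and part (a) follows from Lemma 2.2(a) and Comment 1 after it.

At $\theta=\theta^*+h$, we have $\ell-\lambda^*d=2\lambda^*d_1h_1+dh_2+O(|h|^2)$. The slope of $x-\alpha\ln x$ at $\alpha+\lambda^*d$ is $\lambda^*d/(\alpha+\lambda^*d)$. By (2.4), $2\{Q(\theta^*)-Q(\theta^*+h)\}$ therefore equals (3.1) up to $o(|h|^2)$. This form is positive definite and $s(\theta^*)>0$, so Lemma 2.2(b) applies.

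Finally, $G_n$ is strictly increasing. Using $(\beta,\ell)$ as coordinates, we see that an interior maximizer of $Q_n$ locally maximizes $x_n(\beta)$. A local maximum of a Rayleigh quotient is global, and the maximizer of $x_n$ is LIMLK. □

**Proofs of results stated in Section 4.**

PROOF OF THEOREM 4.1. Since $\det D=1$,

$$q_n=-\ln\sigma^2-A_n(\rho)/\sigma^2-\lambda,\qquad s_n=\lambda C_n(\rho)/\sigma^2,$$

where $A_n=|XD'|^2/n$ and $C_n=|XD'\iota|^2/n$ are quadratic polynomials in $\rho$.

*The limit.* Put $\delta=\rho^*-\rho$ and $M=D(I_T-\rho^*J)^{-1}=I_T+\delta F$. Under $\theta^*$, the rows of $XD'$ are independent with covariance $\sigma^{*2}MM'$, and

$$\Omega\equiv E(DX'XD')/N=\sigma^{*2}M(I_T+\lambda^*1_T1_T')M'.$$

The means of $A_n$ and $C_n$ are $\operatorname{tr}\Omega/T$ and $\iota'\Omega\iota/T$. We have $\operatorname{tr}F=0$, and $F'\iota$ is $F\iota$ in reverse order. With the constants (4.1), these means are therefore

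$$\begin{aligned}A&=\sigma^{*2}\{1+f\delta^2+\lambda^*(1+m\delta)^2+\lambda^*v\delta^2\},\\ C&=\sigma^{*2}\{(\alpha+\lambda^*)(1+m\delta)^2+\alpha v\delta^2\}.\end{aligned} \tag{A.4}$$

Now let the true values $\theta_n^*$ tend to $\theta^*$, and let $F_n$ be $F$ evaluated at $\rho_n^*$. For fixed $T$, $F_n\to F$. For large $T$, $\|F_n\|\le(1-|\rho_n^*|)^{-1}$ eventually. Moreover, $|J^j\iota-\iota|^2\le j/T$, so dominated convergence gives

$$\Big|F_n\iota-\frac{\iota}{1-\rho^*}\Big|\to0,\qquad\frac{|F_n|^2}T=\sum_{j=1}^{T-1}\Big(1-\frac jT\Big)(\rho_n^*)^{2j-2}\to\frac1{1-\rho^{*2}}.$$

Thus the constants (4.1) tend to (4.2).

In both regimes, then, the means converge to (A.4), and by (2.5) the variances are $O(1/n)$ for each $\rho$. Convergence at three values of $\rho$ gives convergence of the coefficients of $A_n$ and $C_n$. Hence $q_n$ and $s_n$ converge as Lemma 2.2 requires. By (2.3),

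$$-2Q=c+\Big[(1-\alpha)\ln\sigma^2+\frac{A-C}{\sigma^2}+\alpha\ln C\Big]+R(C/\sigma^2,\lambda). \tag{A.5}$$

Note that $R=0$ at $\theta^*$.

*The maximizer.* For large $T$, the bracket in (A.5) is $\ln\sigma^2+\sigma^{*2}(1+f\delta^2)/\sigma^2$. It is smallest exactly at $\delta=0$ and $\sigma^2=\sigma^{*2}$. Then $R=0$ forces $\lambda=\lambda^*$.

For fixed $T$, put $\Gamma=\sigma^2(I_T-\iota\iota')+TC\iota\iota'$. Up to a constant, the bracket is

$$T^{-1}\{\ln\det\Gamma+\operatorname{tr}(\Gamma^{-1}\Omega)\}\ge T^{-1}\ln\det\Omega+1.$$

This inequality is $t-\ln t\ge1$ applied to the eigenvalues of $\Gamma^{-1}\Omega$. Equality holds exactly when $\Gamma=\Omega$, as is the case at $\theta^*$. Because $M$ is lower triangular with unit diagonal, the leading principal minors of $\Omega$, including $\det\Omega$, do not depend on $\rho$. So $\theta^*$ maximizes $Q$. Any maximizer has $\Gamma=\Omega$ and $C=\sigma^2(\alpha+\lambda)$, and hence

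$$\Omega=\sigma^2(I_T+\lambda1_T1_T').$$

The first two leading minors give

$$\sigma^2(1+\lambda)=\sigma^{*2}(1+\lambda^*),\qquad\sigma^4(1+2\lambda)=\sigma^{*4}(1+2\lambda^*).$$

Subtracting the second equation from the square of the first, and using $\lambda,\lambda^*\ge0$, yields $\sigma^2\lambda=\sigma^{*2}\lambda^*$. Thus $\sigma^2=\sigma^{*2}$ and $\lambda=\lambda^*$. Finally, $\Omega_{21}=\sigma^{*2}\{\lambda^*+(1+\lambda^*)\delta\}$ forces $\delta=0$.

Part (a) now follows from Lemma 2.2(a) and Comment 1 after it.

*The information.* Let $\lambda^*>0$, so that $s(\theta^*)=\lambda^*(\alpha+\lambda^*)>0$. From (A.4),

$$\begin{aligned}(A-C)/\sigma^{*2}&=1-\alpha-2\alpha m\delta+(f+\lambda^*v-\alpha v-\alpha m^2)\delta^2,\\ \ln\frac{C(\rho)}{C(\rho^*)}&=2m\delta+\Big(\frac{\alpha v}{\alpha+\lambda^*}-m^2\Big)\delta^2+o(\delta^2).\end{aligned}$$

Put $\tau=\ln(\sigma^2/\sigma^{*2})$. The bracket in (A.5) then exceeds its value at $\theta^*$ by

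$$\Big(f+\frac{\lambda^{*2}v}{\alpha+\lambda^*}\Big)\delta^2+\frac{\tau^2}2-\frac\alpha2(\tau-2m\delta)^2+o(\delta^2+\tau^2).$$

At $\theta=\theta^*+h$, we have $\delta=-h_1$ and, up to $O(|h|^2)$,

$$\tau=h_2/\sigma^{*2},\qquad C/\sigma^2-\alpha-\lambda=-(\alpha+\lambda^*)z-h_3.$$

Adding (2.4) shows that $2\{Q(\theta^*)-Q(\theta^*+h)\}$ equals (4.3) up to $o(|h|^2)$.

It remains to show that (4.3) is positive for $h\ne0$. This is clear for large $T$. It is also clear for fixed $T$ when $h_1=0$, because $\alpha<1$. In the remaining case, put $\Xi=h_1(F+F')+(h_2/\sigma^{*2})I_T$. Then

$$\alpha z^2=\alpha(\iota'\Xi\iota)^2\le\alpha|\Xi|^2=2fh_1^2+h_2^2/\sigma^{*4},$$

so $h'\mathcal Ih\ge\lambda^{*2}vh_1^2/(\alpha+\lambda^*)$. The first entry of $F\iota$ is zero and the second is not. Hence $F\iota$ is not a multiple of $\iota$, and $v>0$. Lemma 2.2(b) completes the proof. □
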